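\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lq}{\mathcal{L}_q}
\newcommand{\Oq}{\mathcal{O}}
\newcommand{\AN}{\mathcal{A}^{(N)}}
\newcommand{\BN}{\mathcal{B}^{(N)}}
\newcommand{\IN}{\mathscr{I}^{(N)}}
\newcommand{\Y}{\hat{Y}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{A fuzzy celestial sphere and its supertranslations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the celestial sphere has a Lorentz covariant truncation to a single set of angular modes $l<N$ which retains aberration. This never happens for the ordinary Lorentz algebra, and it happens for the quantum Lorentz algebra if and only if $q^{2N}=1$. For $q=e^{i\pi/N}$ and $N\geq 8$ we prove that the only semisimple solution is the $N\times N$ matrix truncation of the Podle\'s sphere. Its product, and its boosts of every conformal weight, converge to those of the celestial sphere. We use it to construct a Hopf algebra with $N^2$ non-commuting supertranslations whose large-$N$ limit is the enveloping algebra of the BMS algebra.
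\end{abstract}

\section{Introduction}

The symmetries of an asymptotically flat spacetime include one supertranslation for each spherical harmonic on the celestial sphere \cite{Sachs}. Their charges govern the infrared behaviour of gravity \cite{Strominger} and have been proposed as soft hair for black holes \cite{HPS}. Since the entropy of a black hole is finite, one would like to make the number of such modes finite as well. The fuzzy sphere \cite{Madore} provides a cut-off on angular momentum which respects rotations and the multiplication of functions. Boosts are harder to accommodate, because they change the angular momentum.

Alessio and Arzano \cite{AA} obtained a matrix algebra with a maximal angular momentum and an action of the whole Lorentz algebra by coupling two sets of fuzzy harmonics. They also suggested that the BMS algebra might have a generalization with finitely many non-commuting supertranslations. Their algebra, however, approximates $S^2\times S^2$, and we will see that its boosts cannot approach those of the celestial sphere. The deformations of the BMS algebra studied in \cite{Borowiec1,Safari,Borowiec2} keep infinitely many supertranslations. The cut-off proposed in \cite{Banks} is organized by rotations, and the matrix regularizations of \cite{Donnelly} concern area-preserving transformations of the sphere.

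In this note we show that a {\it single} set of harmonics is enough, provided that the Lorentz algebra is deformed by an amount fixed by the cut-off. We prove that a covariant truncation at $l=N-1$ which retains aberration exists {\it if and only if} the quantum integer $[N]$ vanishes. At $q=e^{i\pi/N}$ we classify these truncations for $N\geq8$, and show that the matrix solution reproduces the conformal action on the celestial sphere as $N\to\infty$. We then realize the suggestion of \cite{AA} as a Hopf algebra with $N^2$ supertranslations. We also show that it cannot be realized by finite-dimensional Lie algebras with the classical content of low modes.

Several ingredients are known. The quantum Lorentz group \cite{PW} acts on the infinite-dimensional Podle\'s sphere \cite{Podles,Klimcik}, and for real $q$ its principal series and boost matrix elements are described in \cite{Pusz,BR,VY}. The matrix truncation of that sphere at $q=e^{i\pi/N}$, with its rotations, is due to Jevicki, Mihailescu and Ramgoolam \cite{JMR}. Lowe \cite{Lowe} approximated principal series representations by finite-dimensional ones at roots of unity, using a different deformation. Closest to our construction, Semikhatov \cite{Sem2} showed that $M_N(\C)$ is a braided commutative Yetter--Drinfeld algebra over the restricted quantum $sl(2)$. This amounts to a covariant action of a quantum double, so the mere existence of such an action at $q=e^{i\pi/N}$ is not new. What we add is the necessary and sufficient condition, the classification, the celestial limit at every weight, and the supertranslations.

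In the next two Sections we recall the classical boosts and derive the obstructions to truncating them. After a review of the quantum Lorentz algebra we construct the truncated sphere, compute its limit and introduce supertranslations. The two longer calculations are in the Appendices.

\section{Boosts and supertranslations on the celestial sphere}

Let $n_i$ be the components of the unit vector with polar angles $(\theta,\phi)$. Rotations act on a function of {\it weight} $w\in\C$ through the usual operators $L_i$, and boosts act through
\begin{equation}
R_if=-i\left(\nabla n_i\cdot\nabla f+w\,n_if\right).
\end{equation}
Weights add under multiplication, and ordinary functions have $w=0$. With $R_\pm=R_x\pm iR_y$, the standard recursion relations for spherical harmonics \cite{VMK} give
\begin{align}
R_zY_{lm}&=ir^+_l\sqrt{(l+m+1)(l-m+1)}\,Y_{l+1,m}-ir^-_l\sqrt{(l+m)(l-m)}\,Y_{l-1,m},\label{clz}\\
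R_\pm Y_{lm}&=\mp ir^+_l\sqrt{(l\pm m+1)(l\pm m+2)}\,Y_{l+1,m\pm1}\nonumber\\
&\quad\mp ir^-_l\sqrt{(l\mp m)(l\mp m-1)}\,Y_{l-1,m\pm1},\label{clpm}
\end{align}
where
\begin{equation}
r_l^+=\frac{l-w}{\sqrt{(2l+1)(2l+3)}},\qquad r^-_l=\frac{l+w+1}{\sqrt{(2l-1)(2l+1)}}.
\end{equation}

On null infinity, with retarded time $u$, the coefficient of $u^n$ in a scalar function has weight $-n$. The supertranslation $P_f=f\partial_u$ is labelled by a function of weight $1$. The $P_{lm}=Y_{lm}\partial_u$ and the Lorentz generators span the complexified BMS algebra $\mathfrak{bms}$.

The feature of aberration that will matter is the following identity at $w=0$:
\begin{equation}\label{aberr}
R_in_j=-i(\delta_{ij}-n_in_j),\qquad\text{so that}\qquad\sum_iR_in_i=-2i.
\end{equation}
The constant function is Lorentz invariant, and yet it is produced by boosting dipoles.

\section{Aside: obstructions for the undeformed Lorentz algebra}\label{sec:nogo}

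Suppose that the Lorentz algebra acts by derivations on a finite-dimensional unital algebra $B$, and let $\ell_f$ be left multiplication by $f$. Then $\ell_{Xf}=[X,\ell_f]$ is traceless for every generator $X$, while $\Tr\,\ell_1=\dim B$. The unit is therefore never a sum of Lorentz variations, and \eqref{aberr} cannot hold. In the bipolar algebra of \cite{AA}, taking the normalized matrix trace gives
\begin{equation}
\Big\|\sum_i[R_i,\hat n_i]+2i\,\mathbb{I}\Big\|\geq2
\end{equation}
in operator norm, for any matrices $\hat n_i$ and any size. Thus \eqref{aberr} is not recovered asymptotically either.

There is a similar obstruction for supertranslations. Let $\mathfrak g$ be a finite-dimensional Lie algebra containing the Lorentz algebra. Let $W$ be the quotient representation, which carries the would-be supertranslations, and assume that it contains spins $0$ and $1$ exactly once. By complete reducibility $W$ is a sum of representations $(j_1,j_2)$, and the singlet $P_{00}$ lies in a summand $(j,j)$. The quadratic Casimir gives
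\begin{equation}
\sum_iR_iR_iP_{00}=-4j(j+1)P_{00}.
\end{equation}
In $\mathfrak{bms}$ the eigenvalue is $-3$. If the structure constants of a sequence of such algebras converge to those of $\mathfrak{bms}$, then eventually $j=\frac12$. This summand contains the only triplet and no spin $2$, so the boost of a spin-$2$ vector has no spin-$1$ component. But by \eqref{clz} the coefficient of $P_{10}$ in $R_zP_{20}$ is $-8i/\sqrt{15}$. No such sequence exists, whatever the commutators among supertranslations.

\section{The quantum Lorentz algebra and the quantum sphere}

The material in this Section is standard \cite{KS,PW,VY}. Let $q\neq0,\pm1$ be a complex number, fix $\log q$, and put
\begin{equation}
\lambda=q-q^{-1},\qquad[x]=\frac{q^x-q^{-x}}{\lambda},\qquad\{x\}=q^x+q^{-x}.
\end{equation}
The Hopf algebra $\Oq$ of functions on quantum $\mathrm{SL}(2)$ is generated by the entries of $t=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, with
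\begin{equation}\label{Orel}
\begin{gathered}
ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\quad bc=cb,\\
ad=1+qbc,\qquad da=1+q^{-1}bc.
\end{gathered}
\end{equation}
The monomials $a^ib^jc^k$ and $d^{i+1}b^jc^k$, $i,j,k\geq0$, form a basis. We have $\Delta t_{ij}=\sum_kt_{ik}\otimes t_{kj}$, $\epsilon(t_{ij})=\delta_{ij}$ and $S(a,b,c,d)=(d,-q^{-1}b,-qc,a)$. We write $\Delta h=h_{(1)}\otimes h_{(2)}$, with summation understood. An action of a Hopf algebra on an algebra is {\it covariant} if $X(fg)=(X_{(1)}f)(X_{(2)}g)$ and $X1=\epsilon(X)1$.

The rotations form $U_q(sl_2)$, with
\begin{equation}
\begin{gathered}
KE=q^2EK,\qquad KF=q^{-2}FK,\qquad[E,F]=(K-K^{-1})/\lambda,\\
\Delta K=K\otimes K,\qquad\Delta E=E\otimes1+K\otimes E,\qquad\Delta F=F\otimes K^{-1}+1\otimes F.
\end{gathered}
\end{equation}
They act covariantly on $\Oq$ by
\begin{equation}
Kt=\begin{pmatrix}qa&qb\\q^{-1}c&q^{-1}d\end{pmatrix},\qquad Et=\begin{pmatrix}0&0\\a&b\end{pmatrix},\qquad Ft=\begin{pmatrix}c&d\\0&0\end{pmatrix}.
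\end{equation}
In terms of the pairing $\langle\xi,f\rangle=\epsilon(\xi f)$ this reads $\xi f=\langle\xi,f_{(1)}\rangle f_{(2)}$. The {\it spin-$l$ multiplet} $V_l$ is the span of $a^{l+m}c^{l-m}$, $m=-l,\dots,l$. On these vectors $K=q^{2m}$, and $V_l$ is irreducible if $[1],\dots,[2l]$ are non-zero.

The quantum Lorentz algebra $\Lq$ is the quantum double of this pairing. It is generated by two Hopf subalgebras: the rotations, and a copy $T(\Oq)$ of $\Oq$ with generators $T_{ij}=T(t_{ij})$. The cross relation is
\begin{equation}\label{cross}
\xi_{(1)}T(h_{(1)})\langle\xi_{(2)},h_{(2)}\rangle=\langle\xi_{(1)},h_{(1)}\rangle T(h_{(2)})\xi_{(2)}.
\end{equation}
Explicitly, $KT_{ij}K^{-1}=q^{2(j-i)}T_{ij}$ and
\begin{equation}\label{Erel}
\begin{aligned}
ET_{12}&=qT_{12}E,&\quad ET_{11}&=qT_{11}E-KT_{12},\\
ET_{22}&=q^{-1}T_{22}E+T_{12},&\quad ET_{21}&=q^{-1}T_{21}E+T_{11}-KT_{22},
\end{aligned}
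\end{equation}
\begin{equation}\label{Frel}
\begin{aligned}
T_{21}F&=q^{-1}FT_{21},&\quad T_{11}F&=q^{-1}FT_{11}-T_{21}K^{-1},\\
T_{22}F&=qFT_{22}+T_{21},&\quad T_{12}F&=qFT_{12}+T_{11}-T_{22}K^{-1}.
\end{aligned}
\end{equation}
On the generators one checks that
\begin{equation}\label{pivot}
S^2(X)=K^{-1}XK,\qquad X\in\Lq.
\end{equation}

The Podle\'s sphere $A\subset\Oq$ is spanned by the words with equally many letters from the two columns of $t$, and satisfies $\Delta A\subset\Oq\otimes A$. It is generated by $x_+=ab$, $s=bc$ and $x_-=cd$, with relations
\begin{equation}\label{podles}
x_\pm s=q^{\pm2}sx_\pm,\qquad x_-x_+=s+q^{-1}s^2,\qquad x_+x_-=q^2s+q^3s^2.
\end{equation}
Let $A_l$ be the space of polynomials of degree at most $l$ in these generators. Equivalently, it consists of the elements of $A$ of degree at most $2l$ in $a,b,c,d$. The $(l+1)^2$ monomials $x_\pm^ms^r$ with $m+r\leq l$ are a basis of $A_l$. At $q=1$ we recover the sphere, with $E=L_+$ and $F=L_-$, by setting
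\begin{equation}\label{classical}
a=d=\cos\tfrac\theta2,\qquad b=-e^{i\phi}\sin\tfrac\theta2,\qquad c=e^{-i\phi}\sin\tfrac\theta2.
\end{equation}

Let $\chi_w$ be the character of $\Oq$ with $\chi_w(t)=\mathrm{diag}(q^{-w},q^w)$. At weight $w$, the element $T(h)$ acts on $A$ by $h\triangleright_wf=h_{(1)}f\,\chi_w(h_{(2)})S(h_{(3)})$, that is
\begin{equation}\label{Taction}
\begin{aligned}
T_{11}f&=q^{-w}afd-q^{1+w}bfc,&\quad T_{12}f&=q^wbfa-q^{-1-w}afb,\\
T_{21}f&=q^{-w}cfd-q^{1+w}dfc,&\quad T_{22}f&=q^wdfa-q^{-1-w}cfb.
\end{aligned}
\end{equation}
In particular $T_{ij}A_l\subset A_{l+1}$. The antipode axioms, together with $f_{(1)}\chi_w(f_{(2)})=f$ for $f\in A$, give
\begin{align}
\Delta(h\triangleright_wf)&=h_{(1)}f_{(1)}S(h_{(3)})\otimes h_{(2)}\triangleright_wf_{(2)},\label{YD}\\
h\triangleright_{w+w'}(fg)&=(h_{(1)}\triangleright_wf)(h_{(2)}\triangleright_{w'}g),\label{weights}\\
fg&=(f_{(1)}\triangleright_wg)f_{(2)}.\label{braided}
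\end{align}
Pairing the first leg of \eqref{YD} with a rotation yields \eqref{cross}, so each $w$ defines a representation of $\Lq$. By \eqref{weights}, weights add under multiplication and the action at $w=0$ is covariant.

\section{Fuzzy celestial spheres}\label{sec:spheres}

We now state what we require of a truncation. A {\it fuzzy celestial sphere of size $N\geq2$} is a unital associative algebra $B$ with a covariant action of $\Lq$ and a rotation-invariant subspace $B_1\ni1$. With $B_0=\C1$ and $B_l=(B_1)^l$, we ask that:
\begin{enumerate}
\item[(i)] $B_{N-1}=B$, and $B_l/B_{l-1}\cong V_l$ under rotations for $1\leq l\leq N-1$;
\item[(ii)] $T_{ij}B_l\subset B_{l+1}$;
\item[(iii)] the unit is a linear combination of elements $Ef$, $Ff$ and $(T_{ij}-\delta_{ij})f$ with $f\in B_1$.
\end{enumerate}
Condition (i) is the mode content of the ordinary fuzzy sphere. Condition (ii) is the selection rule in \eqref{clz} and \eqref{clpm}, and (iii) is a qualitative form of \eqref{aberr}. For the undeformed algebra one uses $L_i$ and $R_i$ instead, and Section \ref{sec:nogo} shows that there is no solution.

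The trace argument has a quantum version. Define $\tau(f)=\Tr(K^{-1}\ell_f)$. Covariance gives $\ell_{Xf}=X_{(1)}\ell_fS(X_{(2)})$, and by \eqref{pivot}
\begin{equation}
\tau(Xf)=\Tr\big(S(X_{(2)})S^2(X_{(1)})K^{-1}\ell_f\big)=\epsilon(X)\tau(f).
\end{equation}
Condition (iii) then forces $\tau(1)=0$. On the other hand, condition (i) gives
\begin{equation}
\tau(1)=\sum_{l=0}^{N-1}[2l+1]=[N]^2.
\end{equation}
Hence $q^{2N}=1$ is necessary.

Conversely, assume $q^{2N}=1$. From \eqref{Orel} and the Leibniz rule we have
\begin{equation}\label{powers}
\begin{gathered}
da^n=q^{-2n}a^nd+(1-q^{-2n})a^{n-1},\qquad a^nd^n=\prod_{r=1}^n(1+q^{2r-1}s),\\
Fa^n=q^{1-n}[n]a^{n-1}c,\qquad Ed^n=q^{1-n}[n]bd^{n-1}.
\end{gathered}
\end{equation}
The first line also holds after the symmetry $a\leftrightarrow d$, $b\leftrightarrow c$, $q\to q^{-1}$ of \eqref{Orel}. Thus $a^N$ and $d^N$ commute up to sign with all generators and are annihilated by $E$ and $F$. It follows that $J=a^N\Oq+d^N\Oq$ is a rotation-invariant two-sided ideal. The boosts \eqref{Taction} consist of left and right multiplications, so they preserve $J$ at every weight. All these representations, and the identity \eqref{weights}, descend to
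\begin{equation}
\AN=A/I,\qquad I=A\cap J.
\end{equation}

To find $I$, grade $\Oq$ by assigning to $a,b,c,d$ the degrees $(1,1)$, $(1,-1)$, $(-1,1)$, $(-1,-1)$. Each homogeneous component is a monomial times $\C[s]$. For $m\geq0$ the component of degree $(2m,0)$ is $x_+^m\C[s]$, and it lies in $J$ if $m\geq N$. If $m<N$, its intersection with $J$ is
\begin{equation*}
a^Nd^{N-m}b^m\C[s]+d^Na^{N+m}b^m\C[s].
\end{equation*}
The second space lies in $a^N\Oq$ and hence in the first. By \eqref{powers}, the intersection is
\begin{equation}\label{ideal}
x_+^m\prod_{r=1}^{N-m}(1+q^{2r-1}s)\,\C[s].
\end{equation}
The components $x_-^m\C[s]$ follow by symmetry. Division of polynomials now gives $A=A_{N-1}\oplus I$.

For condition (i) it remains to identify $A_l/A_{l-1}$. Put $e^l_{kj}=a^{l-k}c^kb^jd^{l-j}$, with $0\leq k,j\leq l$. At fixed $j-k$ these elements start with different powers of $s$, so they form a basis of $A_l$. The two columns of $t$ transform alike, so $A_l\cong V_{l/2}\otimes V_{l/2}$. Multiplication of the two factors is a rotation-covariant surjection
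\begin{equation}
A_l\to V_l,\qquad e^l_{kj}\mapsto q^{-kj}a^{l-k+j}c^{l+k-j}.
\end{equation}
It annihilates $e^{l-1}_{kj}=q^{-k-j}e^l_{kj}-qe^l_{k+1,j+1}$, and by counting dimensions its kernel is $A_{l-1}$.

Condition (ii) is inherited from $A$. Finally, at $w=0$ we have $Ex_-=1+[2]s$, $(T_{11}-1)s=\lambda q(s+qs^2)$ and $T_{12}x_-=-\lambda s^2$. Therefore
\begin{equation}
1=Ex_--\frac{[2]}{\lambda}\Big(q^{-1}(T_{11}-1)s+qT_{12}x_-\Big),
\end{equation}
which is (iii). We have proved the following.

\begin{result}
A fuzzy celestial sphere of size $N$ exists for $\Lq$, $q\neq0,\pm1$, if and only if $q^{2N}=1$. None exists for the undeformed Lorentz algebra.
\end{result}

From now on we take $q=e^{i\pi/N}$ which, with its inverse, is the allowed value closest to $1$. The algebra $\AN$ is then that of \cite{JMR}. Indeed, $\Oq/J$ acts on vectors $|r\rangle$, $r=0,\dots,N-1$, by
\begin{equation}\label{matrices}
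a|r\rangle=(1-q^{2r})|r-1\rangle,\quad b|r\rangle=-q^{r+1}|r\rangle,\quad c|r\rangle=q^r|r\rangle,\quad d|r\rangle=|r+1\rangle,
\end{equation}
with $|N\rangle=0$. The matrix $s$ has distinct eigenvalues and $x_\pm$ connect neighbouring eigenvectors, so they generate all matrices. Since $\dim\AN=N^2$, we get $\AN\cong M_N(\C)$. Equations \eqref{Taction} and \eqref{matrices} give the boost of any $N\times N$ matrix explicitly.

Our definition prescribes neither the product nor the boost coefficients. Rotations alone would allow the whole family of Podle\'s spheres. In Appendix \ref{B} we show that boosts remove this freedom.

\begin{result}\label{unique}
Let $q=e^{i\pi/N}$ and $N\geq8$. Every fuzzy celestial sphere of size $N$ is covariantly isomorphic to $\AN$ or to the quotient of $A$ defined by $b^N=c^N=0$. The latter has a non-zero nilpotent ideal, so $\AN$ is the only semisimple one.
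\end{result}

\section{Fuzzy harmonics and their large-$N$ limit}\label{sec:limit}

For our value of $q$, the number $[n]$ is positive when $0<n<N$. For $2l+1<N$ we define
\begin{equation}\label{harm}
\Y_{lm}=c_{lm}F^{l-m}y_l,\qquad y_l=a^lb^l,\qquad c_{lm}=\frac1{[l]!}\sqrt{\frac{[2l+1]\,[l+m]!}{4\pi\,[l-m]!}},
\end{equation}
where $[n]!=[1]\cdots[n]$. Since $y_l$ is a highest weight vector,
\begin{equation}\label{rot}
E\Y_{lm}=\sqrt{[l-m][l+m+1]}\,\Y_{l,m+1},\qquad F\Y_{lm}=\sqrt{[l+m][l-m+1]}\,\Y_{l,m-1},
\end{equation}
and $K\Y_{lm}=q^{2m}\Y_{lm}$. These vectors project onto a basis of the irreducible multiplet $A_l/A_{l-1}$. Hence those with $l\leq L$ form a basis of $A_L$ when $2L+1<N$. At $q=1$, with \eqref{classical}, they are exactly the $Y_{lm}$.

The action of the boosts is computed in Appendix \ref{A}. Set
\begin{equation}
\alpha_l=\frac{[l-w]}{\{l+1\}\sqrt{[2l+1][2l+3]}},\quad\beta_l=\frac{\{w+1\}}{\{l\}\{l+1\}},\quad\gamma_l=\frac{[l+w+1]}{\{l\}\sqrt{[2l-1][2l+1]}}.
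\end{equation}
For $2l+3<N$, omitting harmonics whose labels are out of range, we find
\begin{align}
T_{11}\Y_{lm}={}&\lambda q^{l+1}\alpha_l\sqrt{[l+m+1][l-m+1]}\,\Y_{l+1,m}+\{m\}\beta_l\Y_{lm}\nonumber\\
&-\lambda q^{-l}\gamma_l\sqrt{[l+m][l-m]}\,\Y_{l-1,m},\label{T11}\\[4pt]
T_{21}\Y_{lm}={}&\lambda q^m\Big(\alpha_l\sqrt{[l-m+1][l-m+2]}\,\Y_{l+1,m-1}-\beta_lF\Y_{lm}\nonumber\\
&\qquad+\gamma_l\sqrt{[l+m][l+m-1]}\,\Y_{l-1,m-1}\Big),\label{T21}\\[4pt]
T_{12}\Y_{lm}={}&-\lambda q^{-m-1}\Big(\alpha_l\sqrt{[l+m+1][l+m+2]}\,\Y_{l+1,m+1}-\beta_lE\Y_{lm}\nonumber\\
&\qquad+\gamma_l\sqrt{[l-m][l-m-1]}\,\Y_{l-1,m+1}\Big).\label{T12}
\end{align}
The action of $T_{22}$ follows from the last relation in \eqref{Erel}.

To compare with the celestial sphere, we introduce the generators
\begin{equation}\label{gens}
\begin{gathered}
\hat L_+=E,\qquad\hat L_-=F,\qquad\hat L_z=\frac{K-1}{\lambda},\\
\hat R_+=i\Big(\frac{2T_{12}}{\lambda}-E\Big),\qquad\hat R_-=i\Big(\frac{2T_{21}}{\lambda}+F\Big),\qquad\hat R_z=\frac{2i}{\lambda}(T_{11}-1).
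\end{gathered}
\end{equation}
The functions $[x]$ and $\{x\}$ are even in $\log q$. At fixed $l,m,w$, the quantities $2\alpha_l$, $2\gamma_l$, $2\beta_l$ and $\{m\}\beta_l$ therefore equal $r_l^+$, $r_l^-$, $1$ and $1$ up to $O(N^{-2})$. Since $\lambda=2i\sin(\pi/N)$, the terms of $\hat R_i$ which preserve $l$ are $O(1/N)$. The other terms reproduce \eqref{clz} and \eqref{clpm} up to $O(1/N)$.

For the product, note that $\Y_{l_1m_1}\Y_{l_2m_2}\in A_L$ with $L=l_1+l_2$. In the monomial basis of $A$ the structure constants are Laurent polynomials in $q$. The change to the basis \eqref{harm} of $A_L$ is analytic and invertible near $q=1$. The structure constants of the harmonics are thus analytic there, and take their classical values at $q=1$. For $N>2L+1$ they are also the structure constants in $\AN$, into which $A_L$ embeds.

\begin{result}
For every $w\in\C$, the matrix elements of the generators \eqref{gens} between fixed harmonics of $\AN$ converge to those of the weight-$w$ action on the celestial sphere. The structure constants of the product converge to those of ordinary spherical harmonics. All errors are $O(1/N)$.
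\end{result}

Covariance holds exactly at each $N$, including on the modes at the cut-off. No extra modes enter in the limit: a fixed sequence of products and boosts of harmonics stays within a space $A_L$ independent of $N$.

\section{Fuzzy supertranslations}

We define fuzzy null infinity as $\IN=\AN[u]$, where $u$ is central and $\Lq$ acts with weight $-n$ on the coefficient of $u^n$. By \eqref{weights} this action is covariant. For $f\in\AN$ let
\begin{equation}
P_f(gu^n)=n\,fg\,u^{n-1}.
\end{equation}
Since $P_fu=f$, there are exactly $N^2$ independent supertranslations. On $\IN$ they obey
\begin{align}
XP_f&=P_{X_{(1)}f}\,X_{(2)},\qquad X\in\Lq,\label{XP}\\
[P_f,P_g]&=P_{[f,g]}\,P_1,\label{PP}
\end{align}
where $X_{(1)}$ acts on $f$ with weight $1$. The first relation follows from \eqref{weights}. The second shows that the supertranslations do not commute. Moreover, \eqref{braided} gives the Leibniz rule
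\begin{equation}\label{leibniz}
P_f(\Phi\Psi)=(P_f\Phi)\Psi+\big(T(f_{(1)})\Phi\big)\big(P_{f_{(2)}}\Psi\big),
\end{equation}
with $f$ represented by an element of $A$. This suggests the coproduct
\begin{equation}\label{coprod}
\Delta P_f=P_f\otimes1+T(f_{(1)})\otimes P_{f_{(2)}}.
\end{equation}

We must check that \eqref{coprod} respects the cut-off. The two terms of $\Delta t_{ij}$ commute up to $q^{2}$, which is a primitive $N$-th root of unity. The $q$-binomial formula then gives
\begin{equation}\label{frob}
\Delta(t_{ij}^N)=\sum_kt_{ik}^N\otimes t_{kj}^N.
\end{equation}
This has three consequences. First, $T_{12}^N$ and $T_{21}^N$ generate a Hopf ideal of $\Lq$; call the quotient $\overline{\mathcal L}$. Second,
\begin{equation}
b^N\triangleright_wf=q^{-wN}a^NfS(b^N)+q^{wN}b^Nfa^N\in J,
\end{equation}
and likewise for $c^N$, so $\overline{\mathcal L}$ acts on $\AN$ at every weight. Third, $\Delta J\subset\Oq\otimes J+(b^N,c^N)\otimes\Oq$. Hence $f\mapsto T(f_{(1)})\otimes f_{(2)}$ is a well-defined coaction $\AN\to\overline{\mathcal L}\otimes\AN$.

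We now use Radford's biproduct \cite{Radford}, following the idea that Majid applied to translations \cite{Majid}. Let $W$ be a module and a comodule of a Hopf algebra $H$, with coaction $f\mapsto f_{(-1)}\otimes f_{(0)}$, and suppose that
\begin{equation}\label{YDcond}
X_{(1)}f_{(-1)}\otimes X_{(2)}f_{(0)}=(X_{(1)}f)_{(-1)}X_{(2)}\otimes(X_{(1)}f)_{(0)}.
\end{equation}
Then $H$ and symbols $P_f$ linear in $f\in W$, subject to \eqref{XP}, generate a Hopf algebra with $\Delta P_f=P_f\otimes1+f_{(-1)}\otimes P_{f_{(0)}}$.

Take $H=\overline{\mathcal L}$ and $W=\AN$ at weight $1$. It suffices to check \eqref{YDcond} on the two generating Hopf subalgebras. For $X=T(h)$ it follows from \eqref{YD}, and for a rotation it is \eqref{cross} with $h=f_{(1)}$. The resulting Hopf algebra acts on $\IN$, covariantly by \eqref{leibniz}. We define the {\it fuzzy BMS algebra} $\BN$ as its quotient by the largest Hopf ideal annihilating $\IN$, that is, as its Hopf image in the sense of \cite{BB}. It acts on every tensor power of $\IN$.

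\begin{result}
The Hopf algebra $\BN$ is generated by the quantum Lorentz generators and $N^2$ linearly independent, non-commuting supertranslations, and it acts covariantly on $\IN$. Let $Q$ be a fixed non-commutative polynomial in $L_i,R_i,P_{lm}$, and let $\hat Q\in\BN$ be the same polynomial in $\hat L_i,\hat R_i,P_{\Y_{lm}}$. On each tensor power of $\IN$, the matrix elements of $\hat Q$ between fixed tensor products of modes $\Y_{lm}u^n$ converge to those of $Q$, with error $O(1/N)$. All these limits vanish if and only if $Q=0$ in the enveloping algebra $U(\mathfrak{bms})$.
\end{result}

Only the last two statements remain to be proved. When $\hat Q$ acts on a fixed vector, only harmonics with $l\leq L$ occur, for some $L$ independent of $N$. We may therefore compute in $A$, where the coefficients are analytic near $q=1$. On one copy of $\IN$, each generator converges by Section \ref{sec:limit}. By \eqref{Taction}, the operators $Z_{ij}=(T_{ij}-\delta_{ij})/\lambda$ are regular at $q=1$, and
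\begin{equation}
\Delta Z_{ij}=Z_{ij}\otimes1+1\otimes Z_{ij}+\lambda\sum_kZ_{ik}\otimes Z_{kj}.
\end{equation}
Also $K=1+O(1/N)$ and $T(h)=\epsilon(h)+O(1/N)$ on these modes, for any fixed monomial $h$. Hence the iterated coproduct of each generator, including \eqref{coprod}, is the sum of its actions on the separate factors up to $O(1/N)$. This proves the convergence.

Finally, let $\mathcal K$ be the common kernel of $U=U(\mathfrak{bms})$ on all tensor powers of the classical functions, including the zeroth. If $Q\in\mathcal K$, then $\Delta Q$ annihilates the product of any two tensor powers, so it lies in $\mathcal K\otimes U+U\otimes\mathcal K$. Thus $U\to U/\mathcal K$ is a map of coalgebras. It is injective on $\C\oplus\mathfrak{bms}$, the degree-one term of the coradical filtration, because the BMS vector fields are linearly independent. By the Heyneman--Radford theorem \cite[Theorem 5.3.1]{Montgomery}, a coalgebra map which is injective on this term is injective. Therefore $\mathcal K=0$, and the relations that hold in the limit are precisely those of the BMS algebra.

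\section{Conclusions and outlook}

We have found that a single set of angular modes with $l<N$ is compatible with an associative product, exact Lorentz covariance and aberration precisely when the Lorentz algebra is deformed with $[N]=0$. For $q=e^{i\pi/N}$ and $N\geq8$ the matrix solution is unique. It converges to the celestial sphere with its conformal action, and carries $N^2$ supertranslations which reproduce the BMS algebra in the limit.

These results are algebraic, and the convergence holds mode by mode, as for the product in \cite{AA}. The multiplets with $2l+1>N$ combine with lower ones into indecomposable representations of the rotations \cite{JMR,Sem1}, which is why condition (i) refers to a filtration. We have not constructed a unitary representation. Nor have we given a complete presentation of $\BN$ at finite $N$: the commutator \eqref{PP} is an identity on one copy of $\IN$. These are the questions to address before relating the number $N^2$ to the entropy of a horizon.

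\appendix
\section{Derivation of the boost matrix elements}\label{A}

The Leibniz rule and \eqref{Orel} give, for $l\geq1$,
\begin{equation}
Fy_l=y_{l-1}\big([l]+q^{1-l}[2l]s\big),\qquad Fs=x_-,\qquad y_lx_-=q^{l+1}y_{l-1}(s+qs^2).
\end{equation}
With $z=q^{1-l}s$, it follows that
\begin{align}
Fy_l&=y_{l-1}\big([l]+[2l]z\big),\\
F^2y_{l+1}&=y_{l-1}\big([l][l+1]+[2][l+1][2l+1]z+[2l+1][2l+2]z^2\big).
\end{align}
From \eqref{Taction} and $da^l=a^{l-1}(1+q^{1-2l}s)$ we obtain
\begin{equation}\label{top}
T_{11}y_l=y_l\big(q^{l-w}+\lambda q[l-w]s\big),\qquad T_{21}y_l=\lambda q^ly_{l-1}\big([l-w]z^2-[w]z\big).
\end{equation}
Comparing powers of $s$, with the help of $[x]\{y\}=[x+y]+[x-y]$, these become
\begin{align}
T_{11}y_l&=\lambda q^{l+1}\frac{[l-w]}{[2l+2]}Fy_{l+1}+\{l\}\beta_ly_l,\label{top11}\\
T_{21}y_l&=\lambda q^l\left(\frac{[l-w]}{[2l+1][2l+2]}F^2y_{l+1}-\beta_lFy_l+\frac{[l][l+w+1]}{\{l\}[2l+1]}y_{l-1}\right).\label{top21}
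\end{align}
Both also hold for $l=0$, with the $y_{l-1}$ term omitted, since $T_{21}1=-\lambda[w]x_-$ and $F^2y_1=[2]x_-$.

Induction on $n$ using \eqref{Frel} gives
\begin{equation}
T_{21}F^ny_l=q^{-n}F^nT_{21}y_l,\qquad T_{11}F^ny_l=q^{-n}F^nT_{11}y_l-q^{-2l}[n]F^{n-1}T_{21}y_l.
\end{equation}
Put $n=l-m$ and insert \eqref{top11} and \eqref{top21}. Using
\begin{equation*}
q^{l+1-n}[2l+1]-q^{-l}[n]=q^{l+1}[l+m+1],\qquad q^{-n}\{l\}+\lambda q^{-l}[n]=\{m\},
\end{equation*}
we find
\begin{align}
T_{11}F^ny_l={}&\lambda q^{l+1}\frac{[l-w][l+m+1]}{[2l+1][2l+2]}F^{n+1}y_{l+1}+\{m\}\beta_lF^ny_l\nonumber\\
&-\lambda q^{-l}\frac{[n][l][l+w+1]}{\{l\}[2l+1]}F^{n-1}y_{l-1}.
\end{align}
Equations \eqref{T11} and \eqref{T21} now follow from the ratios
\begin{equation}
\frac{c_{lm}}{c_{l,m-1}}=\sqrt{[l+m][l-m+1]},\qquad\frac{c_{lm}}{c_{l+1,m}}=[l+1]\sqrt{\frac{[2l+1][l-m+1]}{[2l+3][l+m+1]}}.
\end{equation}
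To get \eqref{T12}, insert \eqref{rot} and \eqref{T11} in $T_{12}=-K^{-1}(ET_{11}-qT_{11}E)$. The three terms simplify, respectively, by
\begin{equation*}
[k+1]-q[k]=q^{-k},\qquad\{m\}-q\{m+1\}=-\lambda q^{m+1},\qquad[k]-q[k+1]=-q^{k+1}.
\end{equation*}

\section{Classification of fuzzy celestial spheres}\label{B}

We prove Result \ref{unique}. Let $B$ be a fuzzy celestial sphere with $q=e^{i\pi/N}$ and $N\geq8$. The multiplets $V_0,\dots,V_3$ are irreducible and have distinct Casimir eigenvalues $\{2l+1\}$, so $B_3=V_0\oplus\dots\oplus V_3$. The eigenvalues $q^{2m}$ of $K$ with $|m|\leq3$ are distinct, and $[2]$ and $\{2\}$ are non-zero.

\paragraph{Rotations.}
This step is the familiar derivation of the Podle\'s family \cite{Podles}. Let $x_+$ be a highest weight vector of $V_1$ and put $x_0=Fx_+$. The element $x_+x_0-q^2x_0x_+$ has $m=1$ and is annihilated by $E$, so it equals $(1-q^2)\Lambda x_+$ for some $\Lambda$. Define $s$ by $x_0=\Lambda+[2]s$, and put $x_-=Fs$. Then
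\begin{equation*}
x_+s=q^2sx_+,\qquad Es=x_+,\qquad Ex_-=x_0.
\end{equation*}
The element $x_-x_+-\Lambda s-q^{-1}s^2$ has $m=0$ and is annihilated by $E$, so it is a constant $\rho$. Applying $F$ to these two relations gives the other two in
\begin{equation}\label{genpod}
x_\pm s=q^{\pm2}sx_\pm,\qquad x_-x_+=\rho+\Lambda s+q^{-1}s^2,\qquad x_+x_-=\rho+q^2\Lambda s+q^3s^2.
\end{equation}
The monomials $x_\pm^ms^r$ with $m+r\leq l$ span $B_l$, and by (i) they are a basis for $l<N$. Condition (ii) and \eqref{Erel} imply
\begin{equation}\label{ansatz}
\begin{aligned}
T_{12}x_+&=-\lambda q^{-1}p\,x_+^2,&\quad T_{11}x_+&=x_+(\nu+\lambda qps),\\
T_{22}x_+&=x_+(\nu'-\lambda q^{-3}ps),&\quad T_{21}x_+&=g+(\nu-q^2\nu')s+\lambda qps^2,
\end{aligned}
\end{equation}
for some constants $p,\nu,\nu',g$.

\paragraph{Aberration.}
Let $\varphi:B_3\to\C$ be the projection on $V_0$, and put $\kappa=\varphi(T_{21}x_+)$. We have $\varphi E=\varphi F=0$. By \eqref{Frel}, if all $\varphi T_{ij}$ vanish on an eigenvector $v$ of $K$, they vanish on $Fv$. They vanish on $x_+^2$ because of its value of $m$, and hence on $V_2$. If $\kappa=0$ they would also vanish on $V_1$, contradicting (iii). Thus $\kappa\neq0$. Again by \eqref{Frel},
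\begin{equation*}
\varphi(T_{11}x_0)=-q^{-2}\kappa,\qquad\varphi(T_{22}x_0)=\kappa.
\end{equation*}

Write the $V_1$ components of $T_{11}x_+$, $T_{22}x_+$ and $T_{21}x_+$ as $\mu_1x_+$, $\mu_2x_+$ and $\mu_0x_0$. Apply $\varphi$ to the relations $T_{11}T_{21}=qT_{21}T_{11}$ and $T_{21}T_{22}=qT_{22}T_{21}$ acting on $x_+$, and divide by $\kappa$. Together with the last relation in \eqref{Erel}, this gives
\begin{equation}
q\mu_1=1-q^{-2}\mu_0,\qquad\mu_2=q(1+\mu_0),\qquad[2]\mu_0=\mu_1-q^2\mu_2.
\end{equation}
The unique solution has $\mu_1=\mu_2=[2]/\{2\}$. Since $F(x_+^2)=q^{-2}[2]x_+(q\Lambda+\{2\}s)$ lies in $V_2$, the $V_1$ component of $x_+s$ is $-q\Lambda x_+/\{2\}$. Comparison with \eqref{ansatz} yields
\begin{equation}\label{nus}
\nu=q-q^2\eta,\qquad\nu'=q^{-1}+q^{-2}\eta,\qquad\eta=\frac{\lambda(1-p\Lambda)}{\{2\}}.
\end{equation}

\paragraph{The Leibniz rule.}
For a polynomial $G$ and $m\geq0$, call $G(0)$ the {\it leading coefficient} of $x_+^mG(s)$. All elements below have degree at most $4<N$, so leading coefficients are well defined and multiplicative. Let $g_1$ and $g_2$ be those of $T_{11}s$ and $T_{22}s$. The last relation in \eqref{Frel}, applied to $x_+$, shows that the leading coefficient of $T_{12}s$ is
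\begin{equation*}
\frac{\nu-q^{-2}\nu'}{[2]}-\lambda q^{-1}p\Lambda=q^{-1}\eta.
\end{equation*}
We now use $T_{ij}(ff')=\sum_k(T_{ik}f)(T_{kj}f')$. The leading coefficients in $T_{12}T_{21}x_+=T_{21}T_{12}x_+$ give
\begin{equation}\label{eq3}
-[2]\eta^2+\lambda p\eta(g_1+g_2)=-\lambda q^{-1}pg(\nu+\nu').
\end{equation}
If $p=0$ this gives $\eta=0$, contradicting \eqref{nus}. We may therefore rescale $x_+$ so that $p=1$.

Let $\omega$ be the leading coefficient of $T_{12}(x_+s)=q^2T_{12}(sx_+)$. Expanding the two sides gives
\begin{equation}
\omega=q^{-1}\nu\eta-\lambda q^{-1}g_2=q\nu'\eta-\lambda qg_1.
\end{equation}
The relations $T_{11}T_{12}=qT_{12}T_{11}$ and $T_{12}T_{22}=qT_{22}T_{12}$, applied to $x_+$, give
\begin{equation}
q^2\omega=\nu-q^{-1}\nu^2+\lambda q^{-2}g,\qquad q^{-3}\omega=\nu'^2-q^{-1}\nu'-\lambda q^{-1}g.
\end{equation}
By \eqref{nus}, these read $\omega=q^{-1}\nu\eta+\lambda q^{-4}g=q\nu'\eta-\lambda q^2g$. Comparing the four expressions for $\omega$, we find
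\begin{equation}
g_1=qg,\qquad g_2=-q^{-3}g,\qquad\lambda q^{-1}\{3\}g=[2]\eta^2.
\end{equation}
Equation \eqref{eq3} then reduces to $\lambda q^{-1}g=\eta^2$. Since $\{3\}-[2]=\lambda^2[2]\neq0$, we conclude that $\eta=g=0$ and $\Lambda=1$. Finally, the relation for $T_{11}F$ applied to $x_+$ gives
\begin{equation*}
\Lambda+[2]g_1=q^{-1}\nu\Lambda+\lambda\rho-q^{-2}g,
\end{equation*}
and so $\rho=0$.

Now \eqref{genpod} coincides with \eqref{podles}, and \eqref{ansatz} agrees with \eqref{Taction} at $w=0$. The relations \eqref{Frel} fix the action on the other dipoles, and the Leibniz rule fixes it on their products. Thus there is a covariant surjection $A\to B$, which is bijective on $A_{N-1}$.

\paragraph{The cut-off.}
The $K$-invariant elements of $A_{N-1}$ are polynomials in $s$ of degree less than $N$. Since $Es^r=q^{1-r}[r]x_+s^{r-1}$, the only rotation invariants in $B$ are constants. As in \eqref{powers}, $E$ and $F$ annihilate the $N$-th powers of $a,b,c,d$. Hence $x_\pm^N$ and $s^N$ are rotation invariant, and are constants in $B$.

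In $\Oq$ the elements $x_\pm^N$ anticommute with $a,b,c,d$, so $T_{11}x_\pm^N=-x_\pm^N$. Since $T_{11}1=1$, they vanish in $B$. Expanding $x_+^Nx_-^{N-m}=0$, we obtain
\begin{equation}
x_+^ms^{N-m}\prod_{r=1}^{N-m}(1+q^{2r-1}s)=0,\qquad0\leq m\leq N,
\end{equation}
and there are symmetric relations for $x_-$.

If the constant $s^N$ is non-zero, then $s$ is invertible. The kernel of $A\to B$ contains $I$ by \eqref{ideal}, and $B\cong\AN$ by dimension. If $s^N=0$, the product over $r$ is invertible. The kernel then contains all $x_\pm^ms^r$ with $m+r\geq N$, and by dimension it is their span. This is the truncation $b^N=c^N=0$, in which $s$ generates a non-zero nilpotent ideal. The proof is complete.

\begin{thebibliography}{99}

\bibitem{Sachs} R.~Sachs, ``Asymptotic symmetries in gravitational theory,'' Phys.\ Rev.\ {\bf 128} (1962) 2851.

\bibitem{Strominger} A.~Strominger, ``Lectures on the infrared structure of gravity and gauge theory,'' arXiv:1703.05448.

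\bibitem{HPS} S.~W.~Hawking, M.~J.~Perry and A.~Strominger, ``Soft hair on black holes,'' Phys.\ Rev.\ Lett.\ {\bf 116} (2016) 231301 [arXiv:1601.00921].

\bibitem{Madore} J.~Madore, ``The fuzzy sphere,'' Class.\ Quant.\ Grav.\ {\bf 9} (1992) 69.

\bibitem{AA} F.~Alessio and M.~Arzano, ``A fuzzy bipolar celestial sphere,'' JHEP {\bf 07} (2019) 028 [arXiv:1901.01167].

\bibitem{Borowiec1} A.~Borowiec, L.~Brocki, J.~Kowalski-Glikman and J.~Unger, ``$\kappa$-deformed BMS symmetry,'' arXiv:1811.05360.

\bibitem{Safari} H.~R.~Safari and M.~M.~Sheikh-Jabbari, ``BMS$_4$ algebra, its stability and deformations,'' arXiv:1902.03260.

\bibitem{Borowiec2} A.~Borowiec, L.~Brocki, J.~Kowalski-Glikman and J.~Unger, ``BMS algebras in 4 and 3 dimensions, their quantum deformations and duals,'' arXiv:2010.10224.

\bibitem{Banks} T.~Banks, ``The super BMS algebra, scattering and holography,'' arXiv:1403.3420.

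\bibitem{Donnelly} W.~Donnelly, L.~Freidel, S.~F.~Moosavian and A.~J.~Speranza, ``Matrix quantization of gravitational edge modes,'' arXiv:2212.09120.

\bibitem{PW} P.~Podle\'s and S.~L.~Woronowicz, ``Quantum deformation of Lorentz group,'' Commun.\ Math.\ Phys.\ {\bf 130} (1990) 381.

\bibitem{Podles} P.~Podle\'s, ``Quantum spheres,'' Lett.\ Math.\ Phys.\ {\bf 14} (1987) 193.

\bibitem{Klimcik} C.~Klim\v{c}\'ik, ``$q$-deformation of $z\to\frac{az+b}{cz+d}$,'' math-ph/0310062.

\bibitem{Pusz} W.~Pusz, ``Irreducible unitary representations of quantum Lorentz group,'' Commun.\ Math.\ Phys.\ {\bf 152} (1993) 591.

\bibitem{BR} E.~Buffenoir and Ph.~Roche, ``Harmonic analysis on the quantum Lorentz group,'' Commun.\ Math.\ Phys.\ {\bf 207} (1999) 499 [q-alg/9710022].

\bibitem{VY} C.~Voigt and R.~Yuncken, {\it Complex Semisimple Quantum Groups and Representation Theory}, Lecture Notes in Mathematics {\bf 2264}, Springer (2020).

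\bibitem{JMR} A.~Jevicki, M.~Mihailescu and S.~Ramgoolam, ``Hidden classical symmetry in quantum spaces at roots of unity: from $q$-sphere to fuzzy sphere,'' hep-th/0008186.

\bibitem{Lowe} D.~A.~Lowe, ``$q$-deformed de Sitter/conformal field theory correspondence,'' hep-th/0407188.

\bibitem{Sem2} A.~M.~Semikhatov, ``Heisenberg double $H(B^*)$ as a braided commutative Yetter--Drinfeld module algebra over the Drinfeld double,'' arXiv:1001.0733.

\bibitem{VMK} D.~A.~Varshalovich, A.~N.~Moskalev and V.~K.~Khersonsky, {\it Quantum Theory of Angular Momentum}, World Scientific (1988).

\bibitem{KS} A.~Klimyk and K.~Schm\"udgen, {\it Quantum Groups and Their Representations}, Springer (1997).

\bibitem{Radford} D.~E.~Radford, ``The structure of Hopf algebras with a projection,'' J.\ Algebra {\bf 92} (1985) 322.

\bibitem{Majid} S.~Majid, ``Braided momentum in the $q$-Poincar\'e group,'' hep-th/9210141.

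\bibitem{BB} T.~Banica and J.~Bichon, ``Hopf images and inner faithful representations,'' Glasgow Math.\ J.\ {\bf 52} (2010) 677.

\bibitem{Montgomery} S.~Montgomery, {\it Hopf Algebras and Their Actions on Rings}, CBMS {\bf 82}, American Mathematical Society (1993).

\bibitem{Sem1} A.~M.~Semikhatov, ``A differential $U$-module algebra for $U=U_qsl(2)$ at an even root of unity,'' arXiv:0809.0144.

\end{thebibliography}
\end{document}
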